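\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amsfonts,hyperref}
\usepackage[ruled]{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MIS}{\texttt{MIS}}
\newcommand{\NP}{\mathtt{NP}}
\newcommand{\coNP}{\mathtt{coNP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stable Independent Set in Bounded-Degree Graphs:\\ Near-Optimal Certified Algorithms and the Robust Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
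\maketitle

\begin{abstract}
We study Maximum Independent Set on weighted graphs of maximum degree $\Delta$ under Bilu--Linial stability. Angelidakis, Awasthi, Blum, Chatziafratis and Dan (2018) solved $\widetilde O(\Delta/\sqrt{\log\Delta})$-stable instances, and gave robust and certified algorithms with factor $\Theta(\Delta)$. We improve all three bounds.

For every fixed $\Delta$, we solve $O(\Delta\log\log\Delta/\log^2\Delta)$-stable instances in randomized polynomial time. More generally, any $\alpha$-approximation algorithm yields an algorithm for $O(\alpha+\sqrt\Delta)$-stable instances. For polynomially bounded weights we also give an $O(\Delta(\log\log\Delta)^2/\log^2\Delta)$-\emph{certified} algorithm. This matches the hardness of approximation up to the $(\log\log\Delta)^2$ factor.

For \emph{robust} algorithms, which may never return a suboptimal solution, we show that the threshold is $\Theta(\Delta/\log\Delta)$. The Lov\'asz $\vartheta$-function relaxation is integral on $O(\Delta/\log\Delta)$-stable instances, and no robust algorithm improves on this by more than a constant factor unless $\NP=\coNP$. Thus non-robust algorithms are strictly stronger than robust ones, unless the polynomial hierarchy collapses.
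\end{abstract}

\section{Introduction}

The worst-case approximability of Maximum Independent Set (\MIS{}) on graphs of maximum degree $\Delta$ is well understood. Semidefinite programming gives ratio $\widetilde O(\Delta/\log\Delta)$~\cite{Hall,Halp}, where $\widetilde O$ hides powers of $\log\log\Delta$. For unit weights, Bansal, Gupta and Guruganesh~\cite{BGG}, building on~\cite{Ban}, obtained ratio $\widetilde O(\Delta/\log^2\Delta)$ in time $2^{O(\Delta)}\mathrm{poly}(n)$. For large fixed $\Delta$, every polynomial-time algorithm has ratio $\Omega(\Delta/\log^2\Delta)$ unless $\NP\subseteq\mathtt{BPP}$~\cite{AKS,BK}. We seek a comparable picture for the following two notions from beyond worst-case analysis. We write $w(X)=\sum_{u\in X}w_u$.

\begin{definition}[$\gamma$-stability~\cite{BL}]
An instance $G=(V,E,w)$ is $\gamma$-stable, for $\gamma\ge1$, if some independent set $I^*$ satisfies $w(I^*\setminus I)>\gamma\, w(I\setminus I^*)$ for all independent sets $I\ne I^*$.
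\end{definition}

\begin{definition}[$\gamma$-certified algorithm~\cite{MM}]
An independent set $S$ is $\gamma$-certified if $w(I\setminus S)\le\gamma\, w(S\setminus I)$ for all independent sets $I$. An algorithm is $\gamma$-certified if it returns such a set on every instance.
\end{definition}

Stability says that $I^*$ stays the unique optimum when each weight is multiplied by a factor in $[1,\gamma]$. A $\gamma$-certified set becomes optimal when its own weights are multiplied by $\gamma$. It is therefore a $\gamma$-approximation, and on a $\gamma$-stable instance it equals $I^*$.

\paragraph{Motivation.} The user of an algorithm rarely knows whether the input is stable, so it matters what happens when it is not. A certified algorithm then solves a nearby instance. A \emph{robust} algorithm returns the optimum or reports instability. Angelidakis et al.~\cite{AABCD} asked what these guarantees cost. Can certified algorithms for bounded-degree \MIS{} match the best approximation ratios? Can non-robust algorithms outperform robust ones? We answer the first question positively up to $\log\log\Delta$ factors, and the second positively unless the polynomial hierarchy collapses.

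\paragraph{Related Work.} The closest work is~\cite{AABCD}. For polynomially bounded integer weights, it turns an $\alpha$-approximation into an algorithm for $\lceil\sqrt{2\Delta\alpha}\rceil$-stable instances, and deduces the bound $\widetilde O(\Delta/\sqrt{\log\Delta})$. Even with $\alpha=\Theta(\Delta/\log^2\Delta)$, that reduction stops at $\Theta(\Delta/\log\Delta)$. The same paper gives a robust algorithm for $(\Delta-1)$-stable instances, a $\sqrt{\Delta^2-\Delta+1}$-certified algorithm, and a $(\frac{\Delta+1}{3}+\varepsilon)$-certified algorithm for unit weights. We know of no earlier robust or certified algorithm with factor $o(\Delta)$.

Robust algorithms for stable instances, and the use of rounding to prove integrality, are due to Makarychev, Makarychev and Vijayaraghavan~\cite{MMV}. Makarychev and Makarychev~\cite{MM} obtain certified algorithms from local search guided by a relaxation, and we follow that outline. Certified algorithms for other problems on planar and related graphs appear in~\cite{BJV}. Further tools are credited where they are used.

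\paragraph{Our results.} Let $n$ be the number of vertices, and let the weights be integers in $[1,W]$.
\begin{itemize}
\item \textbf{Stable instances:} An $\alpha$-approximation suffices to solve $O(\alpha+\sqrt\Delta)$-stable instances (Theorem~\ref{thm:blackbox}). This gives a randomized algorithm for $O(\Delta\log\log\Delta/\log^2\Delta)$-stable instances with running time $2^{O(\Delta)}\mathrm{poly}(n,\log W)$ (Theorem~\ref{thm:stable}).

\item \textbf{Robust algorithms:} There is a deterministic robust algorithm for $O(\Delta/\log\Delta)$-stable instances with running time $\mathrm{poly}(n,\log W)$ for all $\Delta$ (Theorem~\ref{thm:robust}). This is optimal up to a constant factor unless $\NP=\coNP$, even for unit weights (Theorem~\ref{thm:hard}).

\item \textbf{Certified algorithms:} There is an $O(\Delta(\log\log\Delta)^2/\log^2\Delta)$-certified algorithm whose expected running time is polynomial when $\Delta$ is fixed and $W=\mathrm{poly}(n)$ (Theorem~\ref{thm:cert}). By~\cite{BK}, the factor is optimal up to $O((\log\log\Delta)^2)$ unless $\NP\subseteq\mathtt{BPP}$. The factor $O(\Delta/\log\Delta)$ is achievable in expected time $\mathrm{poly}(n,W)$ for all $\Delta$ (Corollary~\ref{cor:cert}).
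\end{itemize}

\paragraph{Organization of material.} Section~\ref{sec:prelim} sets up a vector relaxation of local exchanges. Section~\ref{sec:stable} gives the algorithms for stable instances, Section~\ref{sec:hard} the lower bound, and Section~\ref{sec:cert} the certified algorithms. Section~\ref{sec:summary} lists what remains open. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries and definitions}\label{sec:prelim}

\begin{definition}[robust algorithm~\cite{MMV}]
An algorithm is robust for $\gamma$-stable instances if, on every input, it either returns a maximum-weight independent set or correctly reports that the input is not $\gamma$-stable.
\end{definition}

Throughout, $\Delta$ is an upper bound on the degrees, and $L=\ln\Delta$. We assume that $\Delta$ exceeds a sufficiently large absolute constant. As usual, we solve semidefinite programs up to a prescribed additive error in the objective, and we describe sampling with real numbers.

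For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N_S(X)=N(X)\cap S$. If $S$ and $J\subseteq V\setminus S$ are independent, then so is $(S\setminus N_S(J))\cup J$. We call $J$ an \emph{exchange} for $S$.

\begin{observation}\label{obs}
An independent set $S$ is $\gamma$-certified if and only if $w(J)\le\gamma\,w(N_S(J))$ for every exchange $J$. The instance is $\gamma$-stable with optimum $S$ if and only if $w(N_S(J))>\gamma\,w(J)$ for every nonempty exchange $J$.
\end{observation}
\begin{proof}
If $I$ is independent and $J=I\setminus S$, then $N_S(J)\subseteq S\setminus I$. Equality holds for $I=(S\setminus N_S(J))\cup J$.
\end{proof}

\begin{definition}[vector exchange]
A vector exchange for an independent set $S$ consists of vectors $\va_s$, $s\in S$, and $\vb_u$, $u\notin S$, such that
\[
\ip{\vb_u}{\vb_v}=0\quad(uv\in E,\ u,v\notin S),\qquad
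\ip{\va_s}{\vb_u}=\|\vb_u\|^2\quad(us\in E,\ s\in S).
\]
We put $A=\sum_{s\in S}w_s\|\va_s\|^2$ and $B=\sum_{u\notin S}w_u\|\vb_u\|^2$.
\end{definition}

An exchange $J$ gives a vector exchange with $A=w(N_S(J))$ and $B=w(J)$: assign one fixed unit vector to $J\cup N_S(J)$ and zero to all other vertices.

A bar denotes normalization to unit length. If $s\in N_S(u)$ and $\vb_u\ne0$, then $\|\vb_u\|\le\|\va_s\|$ by Cauchy--Schwarz, and
\[
x_{us}:=\frac{\|\vb_u\|^2}{\|\va_s\|^2}\in(0,1],\qquad \ip{\bar\va_s}{\bar\vb_u}=\sqrt{x_{us}}.
\]
We write $\vg$ for a standard Gaussian vector and $Q(t)$ for the probability that a standard Gaussian variable exceeds $t$. Recall that $Q(t)\le e^{-t^2/2}$ for $t\ge0$, and that $Q(t)=e^{-(1+o(1))t^2/2}$ as $t\to\infty$.

\begin{lemma}\label{lem:gauss}
If $\va,\vb$ are unit vectors with $\ip{\va}{\vb}=\sqrt x$, and $\tau\ge0$, then
\[
\Pr\big[\ip{\vg}{\va}<\sqrt x\,\tau/2\ \big|\ \ip{\vg}{\vb}\ge\tau\big]\le e^{-x\tau^2/8}.
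\]
\end{lemma}
\begin{proof}
Write $\ip{\vg}{\va}=\sqrt x\ip{\vg}{\vb}+\sqrt{1-x}\,Z$, where $Z$ is a standard Gaussian independent of $\ip{\vg}{\vb}$. The event forces $Z<-\sqrt x\,\tau/2$.
\end{proof}

\section{Stable instances of \MIS{} on bounded-degree graphs}\label{sec:stable}

\subsection{A robust algorithm for $O(\Delta/\log\Delta)$-stable instances}

We round a vector exchange by combining the Gaussian threshold of~\cite{KMS,Halp} with a random threshold on lengths, as in orthogonal separators~\cite{CMM,LM}. The logarithmic gain comes from the vertices that leave $S$. The neighbors of $s$ are all correlated with $\va_s$, so they tend to be selected together.

\begin{lemma}\label{lem:round}
Given a vector exchange with $H=\max_u\|\vb_u\|^2>0$, one can efficiently sample an exchange $J$ with
\[
\E\,w(J)\ge\frac{B}{4\Delta H},\qquad \E\,w(N_S(J))\le\frac{12A}{LH}.
\]
\end{lemma}
\begin{proof}
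Define $\tau$ by $Q(\tau)=1/(2\Delta)$, so that $\tau^2\ge L$. Choose $t$ uniformly in $(0,H]$. Mark $u\notin S$ if $\|\vb_u\|^2\ge t$ and $\ip{\vg}{\bar\vb_u}\ge\tau$. Let $J$ consist of the marked vertices with no marked neighbor.

Condition on $t$. Adjacent vertices have orthogonal vectors, so they are marked independently. Hence, if $t\le\|\vb_u\|^2$, then $u\in J$ with probability at least $\frac1{2\Delta}(1-\frac{\Delta}{2\Delta})=\frac1{4\Delta}$. This gives the first bound.

If $\va_s=0$, no neighbor of $s$ is marked. Otherwise put $x=t/\|\va_s\|^2$. Every neighbor $u$ that can be marked has $x_{us}\ge x$. Distinguish whether $\ip{\vg}{\bar\va_s}\ge\sqrt x\,\tau/2$. By Lemma~\ref{lem:gauss}, $s$ has a marked neighbor with probability at most
\[
Q(\sqrt x\,\tau/2)+\Delta\cdot\frac1{2\Delta}\,e^{-x\tau^2/8}\le\frac32\exp\Big(-\frac{t\tau^2}{8\|\va_s\|^2}\Big).
\]
Integrating over $t$ gives $\Pr[s\in N_S(J)]\le12\|\va_s\|^2/(\tau^2H)$.
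\end{proof}

The $\vartheta$-function relaxation has a unit vector $\ve$ and a vector $\vb_u$ for every $u\in V$:
\begin{equation}\label{eq:theta}
\max\ \sum_{u\in V}w_ux_u\quad\text{s.t.}\quad x_u=\|\vb_u\|^2=\ip{\ve}{\vb_u}\ \ (u\in V),\qquad\ip{\vb_u}{\vb_v}=0\ \ (uv\in E).
\end{equation}

\begin{theorem}\label{thm:robust}
Relaxation~\eqref{eq:theta} is integral on $(96\Delta/\ln\Delta)$-stable instances. There is a deterministic robust algorithm for these instances that runs in time $\mathrm{poly}(n,\log W)$.
\end{theorem}
\begin{proof}
Let $\gamma=96\Delta/L$, and let $S$ be the optimum of a $\gamma$-stable instance. Take any feasible solution of~\eqref{eq:theta}. The vectors $\vb_u$, $u\notin S$, and $\va_s=\ve-\vb_s$, $s\in S$, form a vector exchange with $\|\va_s\|^2=1-x_s$. Observation~\ref{obs} and Lemma~\ref{lem:round} give $\gamma B/(4\Delta)\le12A/L$, that is, $B\le A/2$. (This is trivial if $B=0$.) Therefore
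\[
\sum_uw_ux_u=w(S)-A+B\le w(S)-A/2.
\]
So the optimal value is $w(S)$, and every optimal solution has $A=B=0$. Moreover, a solution within $1/5$ of optimal has $A\le2/5$ and $B\le1/5$. As weights are at least $1$, it satisfies $\{u:x_u>1/2\}=S$.

The algorithm computes a feasible solution whose value $z$ is within $1/5$ of optimal, and sets $I=\{u:x_u>1/2\}$. It returns $I$ if $I$ is independent and $w(I)\ge z$, and otherwise reports instability. On stable instances it returns $S$. Any returned set satisfies $\OPT\le w(I)+1/5$, and so is optimal.
\end{proof}

\subsection{An algorithm for $\widetilde O(\Delta/\log^2\Delta)$-stable instances}

Fix an $\alpha$-approximation algorithm for weighted \MIS{} on graphs of maximum degree $\Delta$. Put
\[
k=\lceil\alpha\rceil,\qquad \gamma=\max\big\{8k,\ \lceil\sqrt{8(\Delta+1)}\rceil\big\}.
\]
Step~3 of Algorithm~\ref{alg:stable} is a minimum-cut version of the \texttt{PURIFY} procedure of~\cite{AABCD}. The improvement comes from Steps~1 and~2, which use stability to reach a constant-factor approximation first.

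\begin{algorithm}[h]
\begin{enumerate}
\item If $V=\emptyset$, return $\emptyset$. For $i=1,\dots,k$, let $I_i$ be an $\alpha$-approximate solution in $G-(I_1\cup\dots\cup I_{i-1})$. Let $U=I_1\cup\dots\cup I_k$.
\item Compute a $2$-approximate minimum-weight vertex cover $C$ of $G[U]$, and let $I=U\setminus C$.
\item Find $P\subseteq I$ maximizing $f(P)=\gamma\,w(P)-w(N(P))$.
\item Return the union of $P$ and the result of a recursive call on $G-(P\cup N(P))$.
\end{enumerate}
\caption{The algorithm for $O(\alpha+\sqrt\Delta)$-stable instances}\label{alg:stable}
\end{algorithm}

In the next two lemmas, $G$ is a nonempty $\gamma$-stable instance with optimum $I^*$ of weight $\OPT$.

\begin{lemma}\label{lem:boost}
We have $w(I)\ge\OPT/4$ and $w(V)\le\gamma\,w(I)$.
\end{lemma}
\begin{proof}
If $w(U)<\OPT/2$, then each of the $k$ calls is made on a graph whose optimum exceeds $\OPT/2$. This gives $w(U)>k\,\OPT/(2\alpha)$, a contradiction. Hence $w(U)\ge\OPT/2$.

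By stability, an independent set disjoint from $I^*$ weighs at most $\OPT/\gamma$. Thus $w(U\setminus I^*)\le k\,\OPT/\gamma\le\OPT/8$. Since $U\setminus I^*$ is a vertex cover of $G[U]$, we get $w(C)\le\OPT/4$ and $w(I)\ge\OPT/4$.

Finally, $V\setminus I^*$ is a union of $\Delta+1$ independent sets. So
\[
w(V)\le\Big(1+\frac{\Delta+1}\gamma\Big)\OPT\le\Big(4+\frac\gamma2\Big)w(I)\le\gamma\,w(I).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:purify}
The set $P$ is nonempty and is contained in $I^*$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:boost} gives $f(I)>0=f(\emptyset)$, so $P\ne\emptyset$. Suppose that $Z=P\setminus I^*$ is nonempty. The set $N_{I^*}(Z)$ lies in $N(P)$, is disjoint from $N(P\cap I^*)$, and weighs more than $\gamma\,w(Z)$. Then $f(P\cap I^*)>f(P)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:blackbox}
Algorithm~\ref{alg:stable} solves $\gamma$-stable instances, where $\gamma=O(\alpha+\sqrt\Delta)$. It makes at most $n\lceil\alpha\rceil$ calls to the approximation algorithm and otherwise runs in polynomial time.
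\end{theorem}
\begin{proof}
Step~3 is a maximum-weight closure problem, which is solved by one minimum cut. By Lemma~\ref{lem:purify}, the recursive call is on a smaller graph. Its vertices have no neighbors in $P$, so by Observation~\ref{obs} it is $\gamma$-stable with optimum $I^*\setminus P$. The theorem follows by induction.
\end{proof}

To apply the theorem we need a weighted form of the approximation algorithm of~\cite{BGG}. The Appendix contains a short proof.

\begin{lemma}\label{lem:approx}
Weighted \MIS{} has a randomized $O(\Delta\log\log\Delta/\log^2\Delta)$-approximation algorithm with failure probability $\varepsilon$ and running time $2^{O(\Delta)}\mathrm{poly}(n,\log W,\log(1/\varepsilon))$.
\end{lemma}

Together with Theorem~\ref{thm:blackbox} and a union bound over the calls, this proves the following.

\begin{theorem}\label{thm:stable}
There is an algorithm that solves $O(\Delta\log\log\Delta/\log^2\Delta)$-stable instances with probability at least $1-2^{-n}$ in time $2^{O(\Delta)}\mathrm{poly}(n,\log W)$.
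\end{theorem}

\section{Computational hardness for robust algorithms}\label{sec:hard}

In this section we show that Theorem~\ref{thm:robust} is tight. In particular, the algorithm of Theorem~\ref{thm:stable} cannot be made robust unless the polynomial hierarchy collapses.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that the following holds for every sufficiently large fixed $\Delta$. If there is a polynomial-time robust algorithm for $(c\Delta/\ln\Delta)$-stable instances with unit weights and maximum degree at most $\Delta$, then $\NP=\coNP$. If there is such an algorithm that is randomized with bounded error, then $\coNP\subseteq\mathtt{MA}$, and the polynomial hierarchy collapses.
\end{theorem}

The reduction uses the long-code method of~\cite{KKMO}, with small correlation as in~\cite{MNT}, followed by random sparsification as in~\cite{AKS}. These methods control only large exchanges, whereas stability concerns all of them. We therefore let a prover delete the parts of the graph that contain harmful small exchanges. This is why the conclusion is $\NP=\coNP$.

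\subsection{The construction}

A unique game is a bipartite multigraph $(\mathcal A,\mathcal B,\mathcal E)$ with a permutation $\phi_e$ of $[R]$ for each edge. A labeling $\sigma$ satisfies $e=(a,b)$ if $\sigma(a)=\phi_e(\sigma(b))$.

\begin{theorem}[\cite{BK}]\label{thm:BK}
For every $\delta>0$ there is an $R$ such that, for unique games with $R$ labels that are regular on the side $\mathcal A$, it is $\NP$-hard to distinguish the following cases.
\begin{itemize}
\item \textsc{Yes}: some labeling satisfies all edges at each of at least $(\frac12-\delta)|\mathcal A|$ vertices of $\mathcal A$.
\item \textsc{No}: every labeling satisfies at most $\delta|\mathcal E|$ edges.
\end{itemize}
\end{theorem}

Fix the absolute constants $\theta=2^{-25}$, $\mu=(\theta/16)^2$ and $\kappa=\mu/50$. Let $m$ be the largest integer with $2m2^m/\kappa\le\Delta$, and set
\[
q=2^m,\qquad D=q/8,\qquad \Gamma=\Z_m\times\Z_q,\qquad\gamma=\kappa D/2=\Omega(\Delta/\log\Delta).
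\]
A \emph{random completion} of $x\in\Gamma^R$ is a word $y\in\Z_q^R$ with independent coordinates. If $x_i=(0,j)$ then $y_i=j$, and otherwise $y_i$ is uniform. For $f:\Z_q^R\to[0,1]$, let $\mathsf Cf(x)$ be the expectation of $f$ at a random completion of $x$.

Fix a real orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{q-1}$ of the functions on $\Z_q$. Write $f(y)=\sum_\beta\hat f(\beta)\prod_i\chi_{\beta_i}(y_i)$, and let $|\beta|$ count the nonzero entries of $\beta$. The low-degree influences are
\[
\Inf_i^{\le k}(f)=\sum_{\beta_i\ne0,\ |\beta|\le k}\hat f(\beta)^2.
\]
They are convex in $f$, each is at most $1$, and their sum is at most $k$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:inv}
For every sufficiently large $m$ there are $k$ and $\zeta>0$, independent of $R$, with the following property. If $f:\Z_q^R\to[0,1]$ has $\E f\le\mu$ and $\max_i\Inf_i^{\le k}(f)\le\zeta$, then $\Pr_x[\mathsf Cf(x)\ge\theta]\le1/(50mq)$.
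\end{lemma}

Take a game from Theorem~\ref{thm:BK} with $\delta<\min\{1/6,\ \zeta^2/(200k)\}$. We create two kinds of vertices.
\begin{itemize}
\item For each $a\in\mathcal A$ and $x\in\Gamma^R$, create $|\mathcal E|$ disjoint cliques of size $mq$, said to lie over $a$. The vertices of each clique carry the words $x+(h,\dots,h)$, $h\in\Gamma$. There are $M=|\mathcal A||\mathcal E|(mq)^R$ cliques.
\item For each $b\in\mathcal B$ and $y\in\Z_q^R$, create $\deg(b)\,D|\mathcal A|m^R$ vertices that lie over $b$ and carry the word $y$. They form an independent set $S$ of size $DM$.
\end{itemize}
For a clique vertex $u$ over $a$ with word $x$, define a distribution $\nu_u$ on $S$ as follows. Choose a random edge $e=(a,b)$ at $a$ and a random completion $y$ of $x$. Output a uniformly random vertex over $b$ with word $y\circ\phi_e=(y_{\phi_e(j)})_{j\in[R]}$.

An \emph{admissible graph} consists of at least $5M/6$ of the cliques, a set $S'\subseteq S$, and some edges $us$ with $u$ in a retained clique and $s\in S'\cap\mathrm{supp}\,\nu_u$. Its maximum degree must be at most $\Delta$. For fixed $\Delta$, such graphs have polynomial size, and admissibility can be checked in polynomial time.

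\subsection{The analysis}

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, $S'$ is not a maximum independent set of any admissible graph.
\end{lemma}
\begin{proof}
Let $\sigma$ be the promised labeling. At least $M/3-M/6=M/6$ retained cliques lie over vertices $a$ all of whose edges are satisfied. From each of them, put into $J$ the vertex whose word has $(0,0)$ in coordinate $\sigma(a)$. Then $J$ is independent. A vertex of $N_{S'}(J)$ that lies over $b$ has $0$ in coordinate $\sigma(b)$. Hence $|N_{S'}(J)|\le|S|/q=M/8<|J|$.
\end{proof}

\begin{lemma}\label{lem:few}
In the \textsc{No} case, for every $T\subseteq S$ with $|T|\le\kappa|S|$, at most $3M/50$ cliques contain a vertex $u$ with $\nu_u(T)\ge\theta$.
\end{lemma}
\begin{proof}
Among the vertices over $b$ with word $y$, let $f_b(y)$ be the fraction that belong to $T$. Let $f_a(y)=\E_{e=(a,b)}f_b(y\circ\phi_e)$. A vertex $u$ over $a$ with word $x$ has $\nu_u(T)=\mathsf Cf_a(x)$. By regularity, $\E_a\E f_a=|T|/|S|\le\mu/50$. So $\E f_a>\mu$ for at most a $1/50$ fraction of $\mathcal A$.

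Suppose that more than a $1/50$ fraction of the vertices $a$ have a coordinate $i$ with $\Inf_i^{\le k}(f_a)>\zeta$. Label each of them by such an $i$. By convexity, at least a $\zeta/2$ fraction of its edges $e=(a,b)$ have $\Inf^{\le k}_{\phi_e^{-1}(i)}(f_b)\ge\zeta/2$. Each $f_b$ has at most $2k/\zeta$ coordinates with low-degree influence at least $\zeta/2$. Label $b$ by a random one of them, if there is any. The expected fraction of satisfied edges is at least $\frac1{50}\cdot\frac\zeta2\cdot\frac\zeta{2k}>\delta$, a contradiction.

Thus Lemma~\ref{lem:inv} applies to $f_a$ for all but a $2/50$ fraction of $\mathcal A$. When it applies, a union bound over the $mq$ shifts shows that at most a $1/50$ fraction of the cliques over $a$ contain a vertex with $\nu_u(T)\ge\theta$.
\end{proof}

\begin{lemma}\label{lem:no}
In the \textsc{No} case, some admissible graph is $\gamma$-stable with optimum $S'$.
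\end{lemma}
\begin{proof}
Join every clique vertex $u$ to $D$ independent samples from $\nu_u$, merging repeated edges. Say that $T\subseteq S$ \emph{captures} a clique if some vertex of the clique has all its samples in $T$.

Fix $T$ with $|T|\le\kappa|S|$. Apart from the exceptions in Lemma~\ref{lem:few}, the cliques are captured independently, each with probability at most $mq\,\theta^D\le2^{-24D}$. The probability that at least $M/12$ of these are captured is at most $2^M2^{-2DM}$. There are at most $2^{DM}$ sets $T$, and $2^{M-DM}<1$. Since $3/50+1/12<1/6$, we can fix an outcome in which
\begin{equation}\label{eq:capture}
\text{every $T\subseteq S$ with $|T|\le\kappa|S|$ captures fewer than $M/6$ cliques.}
\end{equation}

At most $mqMD=mq|S|$ edges meet $S$. So the set $T_0$ of vertices of $S$ with degree above $2mq/\kappa$ has size at most $\kappa|S|/2$. Delete $T_0$ and put $S'=S\setminus T_0$. Clique vertices have degree less than $mq+D$, so all degrees are now at most $\Delta$.

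Let $J_0$ be a largest independent set of clique vertices, possibly empty, with $|N_{S'}(J_0)|\le\gamma|J_0|$. The set $T_0\cup N_{S'}(J_0)$ has size at most $\kappa|S|/2+\gamma M=\kappa|S|$, and it captures every clique that meets $J_0$. By~\eqref{eq:capture} there are fewer than $M/6$ such cliques. Deleting them leaves an admissible graph.

Every nonempty exchange $J$ for $S'$ in this graph has $|N_{S'}(J)|>\gamma|J|$, since otherwise $J_0\cup J$ would contradict the choice of $J_0$. Observation~\ref{obs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $c$ so that $c\Delta/\ln\Delta\le\gamma$ for all large $\Delta$. Given a game, a verifier receives a graph, checks that it is admissible, and accepts if the robust algorithm returns $S'$. In the \textsc{No} case some graph is accepted, by Lemma~\ref{lem:no}. In the \textsc{Yes} case none is, by Lemma~\ref{lem:yes}. Theorem~\ref{thm:BK} now gives $\coNP\subseteq\NP$. With a bounded-error algorithm, the same verifier gives $\coNP\subseteq\mathtt{MA}$, which collapses the polynomial hierarchy~\cite{BHZ}.
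\end{proof}

\section{Certified algorithms for \MIS{}}\label{sec:cert}

Section~\ref{sec:hard} shows that a given set $S$ cannot be tested for profitable exchanges to within a factor $o(\Delta/\log\Delta)$. A certified algorithm can avoid this barrier because it chooses which set to certify. We run local search on a high power of the weights, extending Berman's use of squared weights~\cite{Ber}. Put
\[
p=\lceil2\log_2L\rceil,\qquad \pi_v=w_v^p,\qquad K=\Big(\frac{L}{20p}\Big)^2,\qquad\gamma=\frac{4\Delta}K,
\]
and note that $2^p\ge L^2\ge400K$.

\begin{theorem}\label{thm:cert}
Algorithm~\ref{alg:cert} always returns a $\gamma$-certified set, where $\gamma=O(\Delta(\log\log\Delta)^2/\log^2\Delta)$. Its expected running time is $2^{O(\Delta)}n^{O(1)}W^{O(\log\log\Delta)}$.
\end{theorem}

We strengthen vector exchanges by distributions on neighborhoods. Such distributions are used for approximation algorithms in~\cite{BGG} and, for set packing, in~\cite{HM}. A vector exchange is \emph{locally consistent} if there are numbers $z_{s,I}\ge0$, for $s\in S$ and independent $I\subseteq N(s)$, such that
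\[
\sum_Iz_{s,I}=\|\va_s\|^2,\qquad\sum_{I\ni u}z_{s,I}=\|\vb_u\|^2\quad(u\in N(s)).
\]
When $\va_s\ne0$, normalizing these numbers gives a random independent set $I_s\subseteq N(s)$ with $\Pr[u\in I_s]=x_{us}$.

Let $\mathrm{SDP}(S)$ be the problem of maximizing $B$ over locally consistent vector exchanges with $A\le1$. It has size $2^{O(\Delta)}\mathrm{poly}(n)$. It is bounded when $S$ is maximal, because then every $u\notin S$ has a neighbor $s$ with $\|\vb_u\|\le\|\va_s\|\le1$.

\begin{algorithm}[h]
\begin{enumerate}
\item Let $S=\emptyset$.
\item Extend $S$ to a maximal independent set.
\item Find a feasible solution of $\mathrm{SDP}(S)$ within $\gamma/2$ of optimal. If $B\le\gamma/2$, return $S$.
\item Sample $J$ as in Lemma~\ref{lem:main} until $\pi(J)>\pi(N_S(J))$.
\item Replace $S$ by $(S\setminus N_S(J))\cup J$ and go to Step~2.
\end{enumerate}
\caption{The certified algorithm}\label{alg:cert}
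\end{algorithm}

The analysis rests on the next lemma, which turns a vector exchange that is very profitable for $w$ into a true exchange that is profitable for $\pi$. To insert $u$ we must remove its neighbors in $S$, and we divide them into three types. Light neighbors are negligible under $\pi$. Neighbors strongly correlated with $u$ are released by the Gaussian vector that selects $u$. The remaining neighbors are so few that they can be released by independent coin flips.

\begin{lemma}\label{lem:main}
Given a locally consistent vector exchange with $B>0$ and $B\ge2\Delta A/K$, one can sample, in time polynomial in its size, an exchange $J$ with
\[
\E[\pi(J)-\pi(N_S(J))]\ge\frac1{16\Delta}.
\]
\end{lemma}
\begin{proof}
For $s\in N_S(u)$ let $r_{us}=w_s/w_u$. Call $u\notin S$ \emph{good} if $\vb_u\ne0$ and
\begin{equation}\label{eq:good}
\sum_{s\in N_S(u)}\frac{r_{us}}{x_{us}}\le K.
\end{equation}
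Every other $u\notin S$ satisfies $w_u\|\vb_u\|^2\le\frac1K\sum_{s\in N_S(u)}w_s\|\va_s\|^2$. These vertices contribute at most $\Delta A/K$ to $B$. Hence
\begin{equation}\label{eq:Bprime}
B':=\sum_{u\text{ good}}w_u\|\vb_u\|^2\ge\frac B2\ge\frac{\Delta A}K.
\end{equation}

\emph{The three types.} Let $u$ be good and $s\in N_S(u)$. Call $s$ \emph{light} for $u$ if $r_{us}<1/2$. Otherwise define its \emph{level} $j=j(u,s)\ge1$ by $2^{j-2}\le r_{us}<2^{j-1}$. In that case call $s$ \emph{strong} for $u$ if $x_{us}L\ge12pj$, and \emph{weak} if not.

By~\eqref{eq:good}, $u$ has at most $2K$ non-light neighbors, and each of them has $x_{us}\ge1/(2K)\ge2^{-p}$. Since $2^j\ge\frac89j^2$ for all integers $j\ge1$, a weak neighbor of level $j$ satisfies
\[
\frac{r_{us}}{x_{us}}\ge\frac{2^{j-2}L}{12pj}\ge\frac{jL}{54p}.
\]
So the levels of the weak neighbors of $u$ sum to at most $54pK/L=54L/(400p)$. Put $\varepsilon_j=4^{-pj}$. Then
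\[
P_u:=\prod_{s\text{ weak for }u}\varepsilon_{j(u,s)}\,x_{us}\ \ge\prod_{s\text{ weak for }u}8^{-p\,j(u,s)}\ \ge\ 8^{-54L/400}\ \ge\ \Delta^{-1/3}.
\]
Let $\tau=\sqrt L$. Since $Q(\tau)=\Delta^{-1/2-o(1)}$, we have $P_uQ(\tau)\ge1/(4\Delta)$. Let also $\sigma_j=\sqrt{3pj}$, so that $Q(\sigma_j)\le e^{-3pj/2}\le\varepsilon_j$.

\emph{The rounding.} For good $u$ put $h_u=w_u\|\vb_u\|^2/\pi_u$, and let $H$ be the largest $h_u$. Sample the following independently:
\begin{itemize}
\item a uniform $t\in(0,H]$ and a Gaussian vector $\vg$;
\item for each $s$ with $\va_s\ne0$, a uniform $\xi_s\in[0,1]$ and the set $I_s$;
\item for each good $u$, a coin with success probability $1/(4\Delta P_uQ(\tau))$.
\end{itemize}
Let $F_u$ be the event that the coin of $u$ succeeds, that $\ip{\vg}{\bar\vb_u}\ge\tau$, and that every weak neighbor $s$ of $u$ has $\xi_s\le\varepsilon_{j(u,s)}$ and $u\in I_s$. Thus $\Pr[F_u]=1/(4\Delta)$. A good vertex $u$ is put into $J$ if
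\begin{enumerate}
\item[(i)] $t\le h_u$ and $F_u$ occurs,
\item[(ii)] $F_v$ occurs for no good neighbor $v$ of $u$, and
\item[(iii)] $\ip{\vg}{\bar\va_s}\ge\sigma_{j(u,s)}$ for every strong neighbor $s$ of $u$.
\end{enumerate}
By (i) and (ii), $J$ is independent.

\emph{The gain.} Let $u,v$ be adjacent good vertices. If some $s$ is weak for both, then $F_u$ and $F_v$ are disjoint, because $I_s$ is an independent set. Otherwise the two events are independent, because $\vb_u\perp\vb_v$ and they share no other random variable. So, given $F_u$, condition (ii) fails with probability at most $1/4$.

Conditioning on $F_u$ affects $\vg$ only through the event $\ip{\vg}{\bar\vb_u}\ge\tau$. A strong neighbor of level $j$ has $\sqrt{x_{us}}\,\tau/2\ge\sigma_j$. By Lemma~\ref{lem:gauss}, it violates (iii) with conditional probability at most $e^{-x_{us}L/8}\le\varepsilon_j\le4^{-p}$. So (iii) fails with conditional probability at most $2K4^{-p}\le1/4$. It follows that $\Pr[u\in J]\ge h_u/(8\Delta H)$, and
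\[
\E\,\pi(J)\ge\frac{B'}{8\Delta H}.
\]

\emph{The loss.} By~\eqref{eq:good}, the light neighbors of a good vertex $u$ have total potential
\[
\pi_u\sum_{s\text{ light for }u}r_{us}^p\le2^{1-p}K\pi_u\le\pi_u/4.
\]
So the vertices that are light for some member of $J$ cost at most $\pi(J)/4$ in total.

Now suppose that $s$ has level $j$ for some $u\in J$. Then
\[
t\le h_u=\|\vb_u\|^2w_u^{1-p}\le\|\va_s\|^2w_s^{1-p}r_{us}^{p-1}\le2^{p(j-1)}\,\frac{w_s\|\va_s\|^2}{\pi_s}.
\]
In addition, $\xi_s\le\varepsilon_j$ or $\ip{\vg}{\bar\va_s}\ge\sigma_j$. The latter alternative has probability at most $2\varepsilon_j$ in total and is independent of $t$. Neither it nor the final bound on $t$ depends on $u$. Hence the vertices that are non-light for some member of $J$ have expected total potential at most
\[
\sum_{s\in S}\sum_{j\ge1}2\varepsilon_j\,2^{p(j-1)}\frac{w_s\|\va_s\|^2}H\le\frac{4^{1-p}A}H\le\frac{4^{1-p}KB'}{\Delta H}\le\frac{B'}{32\Delta H},
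\]
where we used~\eqref{eq:Bprime}. Altogether,
\[
\E[\pi(J)-\pi(N_S(J))]\ge\Big(\frac34\cdot\frac18-\frac1{32}\Big)\frac{B'}{\Delta H}=\frac{B'}{16\Delta H}.
\]
Finally, $B'=\sum_{u\text{ good}}\pi_uh_u\ge H$, since every $\pi_u\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
When the algorithm stops, $\mathrm{SDP}(S)$ has value at most $\gamma$. Let $J$ be a nonempty exchange. Since $S$ is maximal, $N_S(J)\ne\emptyset$. The vector exchange defined by $J$ is locally consistent, with $I_s=J\cap N(s)$. Scaling it to $A=1$ shows that $w(J)/w(N_S(J))\le\gamma$. By Observation~\ref{obs}, $S$ is $\gamma$-certified.

If the algorithm reaches Step~4, then $B>\gamma/2\ge2\Delta A/K$, so Lemma~\ref{lem:main} applies. The gain in potential never exceeds $nW^p$, so each sample succeeds with probability at least $1/(16\Delta nW^p)$. The potential $\pi(S)$ is an integer that increases in every iteration, so there are at most $nW^p$ iterations.
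\end{proof}

\begin{corollary}\label{cor:cert}
There is a $(192\Delta/\ln\Delta)$-certified algorithm with expected running time $\mathrm{poly}(n,W)$.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:cert} with $\gamma=192\Delta/L$ and $\pi=w$, drop local consistency, and sample $J$ by Lemma~\ref{lem:round}. In Step~4 we have $B>96\Delta A/L$. The expected gain is then at least $B/(8\Delta H)\ge1/(8\Delta)$, and the rest of the proof is unchanged.
\end{proof}

\section{Summary and open problems}\label{sec:summary}

For large fixed $\Delta$, under standard complexity assumptions, the best factor is $\Theta(\Delta/\log\Delta)$ for robust algorithms and $\widetilde\Theta(\Delta/\log^2\Delta)$ for certified algorithms with polynomially bounded weights. Stable instances can be solved once the stability exceeds a constant multiple of the best approximation ratio.

Three questions are not settled here. First, we do not know whether the factor $(\log\log\Delta)^2$ in Theorem~\ref{thm:cert} can be removed. Second, the running time of our certified algorithms is not polynomial in $\log W$, and that of Theorem~\ref{thm:cert} is exponential in $\Delta$. Third, the lower bounds above apply to robust and certified algorithms only. We do not prove a matching lower bound for algorithms that may behave arbitrarily on unstable inputs.

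\begin{thebibliography}{99}\small
\bibitem{AABCD} H.~Angelidakis, P.~Awasthi, A.~Blum, V.~Chatziafratis, C.~Dan. Bilu-Linial stability, certified algorithms and the Independent Set problem. arXiv:1810.08414, 2018.
\bibitem{AKS} P.~Austrin, S.~Khot, M.~Safra. Inapproximability of vertex cover and independent set in bounded degree graphs. \emph{Theory of Computing} 7, 2011.
\bibitem{Ban} N.~Bansal. Approximating independent sets in sparse graphs. SODA 2015.
\bibitem{BGG} N.~Bansal, A.~Gupta, G.~Guruganesh. On the Lov\'asz theta function for independent sets in sparse graphs. STOC 2015; arXiv:1504.04767.
\bibitem{Ber} P.~Berman. A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. SWAT 2000.
\bibitem{BK} A.~Bhangale, S.~Khot. UG-hardness to NP-hardness by losing half. \emph{Theory of Computing} 18(5), 2022.
\bibitem{BL} Y.~Bilu, N.~Linial. Are stable instances easy? ICS 2010.
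\bibitem{BHZ} R.~Boppana, J.~H{\aa}stad, S.~Zachos. Does co-NP have short interactive proofs? \emph{Inf.\ Process.\ Lett.} 25, 1987.
\bibitem{BJV} B.~M.~Bumpus, B.~M.~P.~Jansen, J.~Venne. Fixed-parameter tractable certified algorithms for covering and dominating in planar graphs and beyond. SWAT 2024.
\bibitem{CMM} E.~Chlamt\'a\v{c}, K.~Makarychev, Y.~Makarychev. How to play unique games using embeddings. FOCS 2006.
\bibitem{Dha} A.~Dhawan. Fractional coloring via entropy. arXiv:2603.17730, 2026.
\bibitem{HM} M.~Hajiaghayi, D.~Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.
\bibitem{Hall} M.~Halld\'orsson. Approximations of weighted independent set and hereditary subset problems. \emph{J.\ Graph Algorithms Appl.} 4, 2000.
\bibitem{Halp} E.~Halperin. Improved approximation algorithms for the vertex cover problem in graphs and hypergraphs. \emph{SIAM J.\ Comput.} 31, 2002.
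\bibitem{KMS} D.~Karger, R.~Motwani, M.~Sudan. Approximate graph coloring by semidefinite programming. \emph{J.\ ACM} 45, 1998.
\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J.\ Comput.} 37, 2007.
\bibitem{LM} A.~Louis, Y.~Makarychev. Approximation algorithms for hypergraph small-set expansion and small-set vertex expansion. \emph{Theory of Computing} 12, 2016.
\bibitem{MM} K.~Makarychev, Y.~Makarychev. Certified algorithms: worst-case analysis and beyond. ITCS 2020.
\bibitem{MMV} K.~Makarychev, Y.~Makarychev, A.~Vijayaraghavan. Bilu-Linial stable instances of Max Cut and Minimum Multiway Cut. SODA 2014.
\bibitem{MNT} P.~Manurangsi, P.~Nakkiran, L.~Trevisan. Near-optimal UGC-hardness of approximating Max $k$-CSP$_R$. arXiv:1511.06558, 2015.
\bibitem{Mar} A.~Martinsson. Triangle-free $d$-degenerate graphs have small fractional chromatic number. arXiv:2501.18238, 2025.
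\bibitem{MOO} E.~Mossel, R.~O'Donnell, K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann.\ of Math.} 171, 2010.
\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\end{thebibliography}

\appendix
\section{Missing proofs}

\subsection{Proofs from Section~\ref{sec:stable}}

The relaxation below is that of~\cite{BGG}, and the update rule is Johansson's, as presented there. The one-pass process and its analysis by a change of measure follow Martinsson~\cite{Mar}; see also~\cite{Dha}.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Add to~\eqref{eq:theta} the requirement that each $v$ has a random independent set $I_v\subseteq N(v)$ with $\Pr[u\in I_v]=x_u$ for all $u\in N(v)$. Compute a solution of value at least $\OPT/2$. Vertices with $x_u<L^{-2}$ contribute at most $w(V)/L^2$. This is at most $(\Delta+1)/L^2$ times the weight of the greedy solution. Discard these vertices, and order the others by nondecreasing $x_u$. Put
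\[
\lambda=\frac{\sqrt L}2,\qquad\eta=\frac{L^2}{64\Delta\ln(2L^2)},\qquad\vz_u=\lambda(\bar\vb_u-\sqrt{x_u}\,\ve).
\]
Then $\|\vz_u\|\le\lambda$, and $\ip{\vz_u}{\vz_v}=-\lambda^2\sqrt{x_ux_v}$ on every edge.

Initialize $y_u=\eta x_ue^{X_u}$, where $X_u=\ip{\vg}{\vz_u}-\|\vz_u\|^2/2$. Process the vertices in order. Vertex $v$ becomes \emph{active} with probability $\min\{1,y_v\}$. An active vertex does one of the following, each with probability $1/2$:
\begin{itemize}
\item it joins the output $I$ and sets $y_u=0$ for all later neighbors $u$;
\item it samples $I_v$ and multiplies $y_u$ by $2\cdot\mathbf 1[u\in I_v]/x_u$ for all later neighbors $u$.
\end{itemize}
The output is independent. Each $y_u$ is a martingale with mean $\eta x_u$, and a step preserves its mean even conditional on the processed vertex being active.

Let $v$ be an earlier neighbor of $u$. Before $v$ is processed, $y_uy_v$ is a supermartingale: an active common neighbor makes it zero, and any other step changes at most one factor. So, just before $v$ is processed,
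\[
\E[y_uy_v]\le\eta^2x_ux_ve^{-\lambda^2\sqrt{x_ux_v}}\le\eta^2x_u\cdot x_ve^{-\lambda^2x_v}\le\eta^2x_u/\lambda^2.
\]

Fix $u$, let $Y$ be the final value of $y_u$, and let $\widetilde\Pr$ be the probability measure with density $Y/(\eta x_u)$. Under $\widetilde\Pr$, the variable $X_u$ is Gaussian with mean $\|\vz_u\|^2/2$ and variance $\|\vz_u\|^2$. An earlier neighbor $v$ is active with probability $\E[y_u\min\{1,y_v\}]/(\eta x_u)\le\eta/\lambda^2$. Let $Z$ count the active earlier neighbors. Then $\ln(Y/(\eta x_u))\le|X_u|+Z\ln(2L^2)$, and the right side has mean at most
\[
\frac{\lambda^2}2+\lambda+\frac{\Delta\eta}{\lambda^2}\ln(2L^2)=\frac L8+\frac{\sqrt L}2+\frac L{16}\le\frac L4
\]
under $\widetilde\Pr$. By Markov's inequality, $Y\le\eta\sqrt\Delta\le1$ with $\widetilde\Pr$-probability at least $1/2$. Therefore
\[
\Pr[u\in I]=\tfrac12\,\E\min\{1,Y\}\ge\tfrac12\,\eta x_u\,\widetilde\Pr[Y\le1]\ge\eta x_u/4.
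\]

The better of $I$ and the greedy solution thus has expected weight $\Omega(\eta)\OPT$. Its weight never exceeds $\OPT$, so it is $\Omega(\eta)\OPT$ with probability $\Omega(\eta)$. Return the best of $O(\eta^{-1}\log(1/\varepsilon))$ independent runs.
\end{proof}

\subsection{Proofs from Section~\ref{sec:hard}}

Consider a polynomial $P=\sum_\beta c_\beta\prod_{i:\beta_i\ne0}X_{i,\beta_i}$, and let $P(\mathcal G)$ be its value at independent standard Gaussians. We use two standard facts.
\begin{itemize}
\item \emph{Gaussian hypercontractivity}~\cite[Chapter~11]{OD}. For $m\ge2$, we have $\|P(\mathcal G)\|_m^2\le\sum_\beta(m-1)^{|\beta|}c_\beta^2$.
\item \emph{The invariance principle}~\cite[Theorem~3.18]{MOO}. Fix orthonormal functions $1,\psi_1,\dots,\psi_{q-1}$ on a finite probability space, an integer $k$, and a smooth function $\Psi$ with bounded third derivative. Let $P(\psi)$ be the value of $P$ at $X_{i,j}=\psi_j(x_i)$, for independent samples $x_i$. Suppose that $\deg P\le k$, $\sum_\beta c_\beta^2\le1$, and $\sum_{\beta_i\ne0}c_\beta^2\le\zeta$ for all $i$. Then $|\E\Psi(P(\psi))-\E\Psi(P(\mathcal G))|$ tends to $0$ as $\zeta\to0$, uniformly in $P$ and in the number of variables.
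\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
For $j\ge1$ define $\psi_j(h,y)=\sqrt m\,\mathbf 1[h=0]\,\chi_j(y)$ on $\Gamma$. The functions $1,\psi_1,\dots,\psi_{q-1}$ are orthonormal, and
\[
\mathsf Cf(x)=\sum_\beta m^{-|\beta|/2}\hat f(\beta)\prod_{i:\beta_i\ne0}\psi_{\beta_i}(x_i).
\]
Let $P$ be the polynomial formed by the terms with $|\beta|\le k$. Then $\|\mathsf Cf-P(\psi)\|_2^2\le m^{-k}$. Choose $k$ with $4m^{-k}/\theta^2\le q^{-2}$, so that $\Pr[|\mathsf Cf-P(\psi)|\ge\theta/2]\le q^{-2}$.

Hypercontractivity gives $\|P(\mathcal G)\|_m\le\|f\|_2\le\sqrt\mu=\theta/16$. Hence $\Pr[P(\mathcal G)\ge\theta/4]\le4^{-m}=q^{-2}$. Fix a smooth $\Psi$ with $\mathbf 1[t\ge\theta/2]\le\Psi(t)\le\mathbf 1[t\ge\theta/4]$. For small enough $\zeta$, the invariance principle gives $\Pr[P(\psi)\ge\theta/2]\le2q^{-2}$. We conclude that $\Pr[\mathsf Cf\ge\theta]\le3q^{-2}$, which is at most $1/(50mq)$ for large $m$.
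\end{proof}

\end{document}
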